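\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\dal}{\square}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[A short proof of Katayama's asymptotics]
{A short proof of Katayama's asymptotics for nonlinear wave systems
with multiple propagation speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katayama determined the pointwise asymptotics of small solutions to
three-dimensional quasilinear wave systems with several propagation speeds
under the null condition, and deduced that these solutions are
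asymptotically free. We give a short proof of his theorem, with the same
error terms. It rests on a transport identity that can be integrated along
a whole outgoing ray, starting from the time axis or from the initial plane.
The identity yields both the decay of the derivatives and their asymptotic
profile, so no decay estimate has to be imported from the global existence
theory.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the large time behavior of the solution to
\begin{align}
\label{System}
& \dal_{c_j}u_j=F_j(\pa u,\pa^2u)\quad\text{in }(0,\infty)\times\R^3,\\
\label{Data}
& u_j=\ve f_j,\quad \pa_tu_j=\ve g_j\quad\text{at }t=0,
\end{align}
where $1\le j\le N$. Here $\dal_c=\pa_t^2-c^2\Delta_x$,
$\pa=(\pa_0,\ldots,\pa_3)=(\pa_t,\nabla_x)$, the speeds satisfy
$0<c_1<\cdots<c_N$, the data $f,g$ belong to $C_0^\infty(\R^3;\R^N)$, and
$\ve>0$ is small. The nonlinearity is $F_j=\sum_{k,l=1}^NF_j^{kl}$ with
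\begin{equation}
\label{Form}
F_j^{kl}=\sum_{a,b,b'=0}^3A_{jkl}^{abb'}(\pa_au_k)(\pa_b\pa_{b'}u_l)
+\sum_{a,b=0}^3B_{jkl}^{ab}(\pa_au_k)(\pa_bu_l),
\end{equation}
and its coefficients are real constants subject to
\begin{equation}
\label{Sym}
A_{jkl}^{a00}=0,\qquad A_{jkl}^{abb'}=A_{lkj}^{abb'}=A_{jkl}^{ab'b}.
\end{equation}
The {\it null condition} requires, for each $j$, that
\begin{equation}
\label{Null}
\sum_{a,b,b'}A_{jjj}^{abb'}X_aX_bX_{b'}=\sum_{a,b}B_{jjj}^{ab}X_aX_b=0
\quad\text{if }X_0^2=c_j^2(X_1^2+X_2^2+X_3^2).
\end{equation}
Under this condition small solutions are global. For a single speed this is
due to Klainerman~\cite{Kla86} and Christodoulou~\cite{Chr86}, and for
several speeds to Yokoyama~\cite{Yok00} (see also
Kubota--Yokoyama~\cite{KubYok01}, Sideris--Tu~\cite{SidTu01} and
Sogge~\cite{Sog03}).

The {\it null forms} of speed $c$ are
$$
Q_0(\phi,\psi)=\pa_t\phi\,\pa_t\psi-c^2\nabla_x\phi\cdot\nabla_x\psi,\qquad
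Q_{ab}(\phi,\psi)=\pa_a\phi\,\pa_b\psi-\pa_b\phi\,\pa_a\psi.
$$
We say that $F_j^{kk}$ has the {\it null structure} if it is a linear
combination of terms $Q(u_k,\pa^\alpha u_k)$, where $|\alpha|\le1$ and $Q$
is a null form of speed $c_k$. It is an algebraic consequence of
\eqref{Null} that $F_j^{jj}$ has the null structure (see \cite{Yok00}).
The terms $F_j^{kk}$ with $k\ne j$ are not restricted by \eqref{Null}, and
they need not lie in $L^1((0,\infty);L^2(\R^3))$. The energy inequality
alone therefore does not show that $u$ approaches a free solution.

Katayama~\cite{Kat13} proved that it does, by finding the pointwise
asymptotics of $\pa u$. His argument, which develops \cite{Kat12}, has
three parts. Decay estimates for $u$ and $\pa u$ are extracted from the
global existence proofs in \cite{KubYok01} and \cite{Kat05}, and are
sharpened by means of the linear estimates of \cite{KatYok06}. The free
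part of $u$ is treated by an expansion of the fundamental solution.
Finally, for the remaining part $\phi$ of $u_j$, the equation for
$(\pa_r-c_j^{-1}\pa_t)(r\phi)$ is integrated along outgoing rays in the
region $r\ge c_1t/2\ge1$, where $r=|x|$. The complementary region is
handled separately.

Our aim is to obtain all three parts from one elementary lemma. The
equation just mentioned contains the angular term
$r^{-1}\Delta_\omega\phi$, whose coefficient causes a loss when $r$ is much
smaller than $t$. We transport instead the quantity
$$
Y=\frac{r^2}{1+ct+r}\,(\pa_r-c^{-1}\pa_t)\phi .
$$
It vanishes at $r=0$, and in its equation \eqref{Transport} the coefficient
$r^{-1}$ is replaced by $(1+ct+r)^{-1}$. We can thus integrate over an
entire ray. The integral up to a given point bounds $\pa\phi$ there, and
the integral from that point to infinity bounds the distance from
$r\pa\phi$ to its profile. The result, Lemma~\ref{Key}, applies to the free
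and the nonlinear part alike, and covers both assertions of Katayama's
theorem. It also gives the a priori estimates, and with them global
existence. The only other analytic tools needed for the pointwise
asymptotics are Kirchhoff's formula, local existence, the energy inequality
and a Sobolev inequality.

Several ideas are borrowed. Integration along characteristics is classical
(see Lindblad~\cite{Lin90}, for example). We construct profiles in this way
as in \cite{Kat12,Kat13}, and Katayama--Kubo~\cite{KatKub08} used it to
estimate a tangential derivative. Undifferentiated solutions are estimated
by the radial comparison of John~\cite{Joh79}. The use of the scaling field
in place of the Lorentz boosts follows Klainerman--Sideris~\cite{KlaSid96}
(see \cite{MTT12,KlaWan25} for other ways to obtain decay from it). The
decay bounds in Lemma~\ref{Key} are variants of those in
\cite{KubYok01,KatYok06}. Our contribution is the choice of $Y$, for which
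we know of no earlier source, and the resulting short proof.

\section{Main Results}
The statements below are those of \cite{Kat13}, numbered as there. The main
one is Theorem~\ref{Main}. For $x\ne0$ we write
$$
r=|x|,\qquad \omega=x/r,\qquad \vec\omega_c=(-c,\omega),
$$
and we put $\jb{z}=(1+|z|^2)^{1/2}$.

\subsection{A criterion for being asymptotically free}
Let $\dot H^1(\R^n)$ denote the completion of $C_0^\infty(\R^n)$ under
$\|\nabla_x\cdot\|_{L^2}$, and let
$X_n=C([0,\infty);\dot H^1)\cap C^1([0,\infty);L^2)$. We call $v\in X_n$
{\it asymptotically free with speed $c$} if
$\|\pa(v-v^+)(t)\|_{L^2}\to0$ as $t\to\infty$ for some solution $v^+$ of
$\dal_cv^+=0$ with data in $\dot H^1\times L^2$. For a function $V$ on
$\R\times\Sp^{n-1}$ we set $V^\sharp(t,x)=r^{-(n-1)/2}V(r-ct,\omega)$.

\begin{theorem}\label{Criterion}
For $n\ge2$, $c>0$ and $v\in X_n$, the following are equivalent.
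\begin{enumerate}
\item[(a)] $v$ is asymptotically free with speed $c$.
\item[(b)] $\|\pa v(t)-\vec\omega_cV^\sharp(t)\|_{L^2(\R^n)}\to0$ as
$t\to\infty$ for some $V\in L^2(\R\times\Sp^{n-1})$.
\end{enumerate}
\end{theorem}

Section~\ref{SecFree} contains a proof. The criterion is needed only for
Corollary~\ref{Scatter}.

\subsection{Pointwise asymptotics of the solution}
The Friedlander radiation field of $\phi,\psi\in C_0^\infty(\R^3)$ is
$$
{\mathcal F}_0[\phi,\psi](\sigma,\omega)=\frac1{4\pi}
\left(\int_{y\cdot\omega=\sigma}\psi\,dS
-\pa_\sigma\int_{y\cdot\omega=\sigma}\phi\,dS\right).
$$

\begin{theorem}\label{Main}
Assume \eqref{Form}--\eqref{Null}, and let $f,g\in C_0^\infty(\R^3;\R^N)$.
If $\ve>0$ is small enough, then \eqref{System}--\eqref{Data} has a global
smooth solution $u$ with the following properties for $1\le j\le N$. The
estimates are uniform in $\ve$, $t\ge0$, $x\ne0$ and
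$(\sigma,\omega)\in\R\times\Sp^2$.

{\rm (1)} There is a continuous function $P_j$ such that, for each fixed
$\delta\in(0,1)$,
\begin{align}
\label{M1}
r\pa u_j(t,x)&=\ve\vec\omega_{c_j}P_j(r-c_jt,\omega)
+O\bigl(\ve\jb{t+r}^{-1+\delta}\jb{r-c_jt}^{-\delta}\bigr),\\
\label{M2}
P_j(\sigma,\omega)&=\pa_\sigma{\mathcal F}_0[f_j,c_j^{-1}g_j](\sigma,\omega)
+O\bigl(\ve\jb{\sigma}^{-1}\bigr).
\end{align}

{\rm (2)} If $F_l^{kk}$ has the null structure for all $k$ and $l$, there
is a function $U_j$ such that
\begin{align}
\label{M3}
ru_j(t,x)&=\ve U_j(r-c_jt,\omega)+O\bigl(\ve\jb{t+r}^{-1}\log(2+t)\bigr),\\
\label{M4}
r\pa u_j(t,x)&=\ve\vec\omega_{c_j}(\pa_\sigma U_j)(r-c_jt,\omega)
+O\bigl(\ve\jb{t+r}^{-1}\jb{r-c_jt}^{-1}\bigr),
\end{align}
and, for $m=0,1$,
\begin{equation}
\label{M5}
\pa_\sigma^mU_j(\sigma,\omega)
=\pa_\sigma^m{\mathcal F}_0[f_j,c_j^{-1}g_j](\sigma,\omega)
+O\bigl(\ve\jb{\sigma}^{-1-m}\bigr).
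\end{equation}
\end{theorem}

\begin{corollary}\label{Scatter}
Under \eqref{Form}--\eqref{Null}, and for small $\ve$, each $u_j$ is
asymptotically free with speed $c_j$.
\end{corollary}

The linear lemma is proved in Section~\ref{SecKey}, and
Theorem~\ref{Main} and Corollary~\ref{Scatter} are derived from it in
Section~\ref{SecMain}. The one a priori bound used there is proved in
Section~\ref{SecGlobal}.

The letter $C$ stands for a positive constant that may differ between
occurrences. It never depends on $\ve$, on the point, or on the length of
the time interval. We write $a\sim b$ for $C^{-1}a\le b\le Ca$. We fix
$M>0$ such that $f$ and $g$ vanish for $r\ge M$, and $\chi$ denotes the
indicator function of $\{r\le M\}$.

\section{Free Waves of Finite Energy}\label{SecFree}
The argument in this section is the stationary phase computation of
C\^ote--Laurent~\cite[Theorem~1.1]{CotLau21}. We include it for
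completeness.

\begin{proof}[Proof of Theorem~$\ref{Criterion}$]
After rescaling time we may take $c=1$. We allow complex-valued functions,
since real parts can be taken at the end. For a free wave $v^+$ with data
$(v_0,v_1)\in\dot H^1\times L^2$, put
\begin{align*}
h(\lambda,\theta)&=\tfrac12\bigl(i\lambda\widehat{v_0}(\lambda\theta)
-\widehat{v_1}(\lambda\theta)\bigr),\qquad
(\lambda,\theta)\in\R\times\Sp^{n-1},\\
W(\sigma,\omega)&=\frac1{\sqrt{2\pi}}\int_\R
e^{i\lambda\sigma-i\pi(n-1)(\sgn\lambda)/4}\,
|\lambda|^{(n-1)/2}h(\lambda,\omega)\,d\lambda,
\end{align*}
where the hat is the unitary Fourier transform. The two terms of $h$ are
its odd and even parts under $(\lambda,\theta)\mapsto(-\lambda,-\theta)$.
By Plancherel's theorem, $(v_0,v_1)\mapsto W$ is therefore a bijection from
$\dot H^1\times L^2$ onto $L^2(\R\times\Sp^{n-1})$, and
$2\|W\|_{L^2}^2=\|\pa v^+(t)\|_{L^2}^2$. Both implications will follow once
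we know that
\begin{equation}
\label{FreeLimit}
\|\pa v^+(t)-\vec\omega_1W^\sharp(t)\|_{L^2}\to0\qquad(t\to\infty).
\end{equation}
Both terms have norm at most $\sqrt2\|W\|_{L^2}$, so by density we may
assume $\widehat{v_0},\widehat{v_1}\in C_0^\infty(\R^n\setminus\{0\})$.
Then
$$
\pa v^+(t,x)=(2\pi)^{-n/2}\int_\R\int_{\Sp^{n-1}}
e^{i\lambda(r\omega\cdot\theta-t)}(-1,\theta)\,
h(\lambda,\theta)|\lambda|^{n-1}\,d\theta\,d\lambda .
$$
For $r\ge1$ we apply stationary phase in $\theta$
\cite[Theorem~7.7.5]{Hor90}, with remainder $O(r^{-(n+1)/2})$. The critical
point $\theta=\omega$ contributes $\vec\omega_1W^\sharp$. The contribution
of $\theta=-\omega$ has the phase $-\lambda(r+t)$, and is
$O(r^{-(n+1)/2})$ after an integration by parts in $\lambda$. This proves
\eqref{FreeLimit} with the norm restricted to $\{r\ge t/2\}$. On that set
the norm of $\vec\omega_1W^\sharp$, and hence that of $\pa v^+$, tends to
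$\sqrt2\|W\|_{L^2}$. The norms of both functions on $\{r<t/2\}$ must then
tend to zero.
\end{proof}

\section{Vector Fields and a Transport Identity}\label{SecKey}
In the rest of the paper the space dimension is three.

\subsection{Vector fields and weights}
Let $S=t\pa_t+r\pa_r$, $\Omega=x\times\nabla_x$ and $Z=(S,\Omega,\pa)$, and
put $|\phi|_m=\sum_{|\alpha|\le m}|Z^\alpha\phi|$. These fields span a Lie
algebra in which the translations form an ideal. They commute with
$\dal_c$, except that $[\dal_c,S]=2\dal_c$. Hence
$$
|\dal_cZ^\alpha\phi|_m\le C|\dal_c\phi|_{m+|\alpha|},\qquad
|\pa\phi|_m\sim\sum_{|\alpha|\le m}|\pa Z^\alpha\phi| .
$$
With $c_0=0$, we define for $0\le k\le N$
$$
T=1+t+r,\quad w_k=1+|r-c_kt|,\quad w=\min_{0\le l\le N}w_l,\quad
\Lambda_k=\{w_k=w\}.
$$
Thus $w_0=1+r$, and the sets $\Lambda_0,\ldots,\Lambda_N$ cover
$[0,\infty)\times\R^3$. For $k\ne l$ we have $c_k\ne c_l$, and so
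\begin{equation}
\label{Weights}
w_k+w_l\sim T,\qquad Tw\le Cw_kw_l,\qquad w_l\sim T\ \text{ on }\Lambda_k .
\end{equation}

\subsection{The transport identity}
Given $c>0$ and a smooth function $\phi$, we put
$$
\tau=1+ct,\quad \pa_\tau=c^{-1}\pa_t,\quad \pa_\pm=\pa_r\pm\pa_\tau,\quad
\widetilde S=\tau\pa_\tau+r\pa_r=S+\pa_\tau,
$$
and
$$
Y=\frac{r^2}{\tau+r}\,\pa_-\phi .
$$
We also write $\Delta_\omega=\Omega_1^2+\Omega_2^2+\Omega_3^2$.

\begin{lemma}\label{Identity}
For $t\ge0$ and $r>0$ we have
\begin{gather}
\label{Transport}
\pa_+Y=-\frac1{\tau+r}\left(\frac{2r}{\tau+r}\widetilde S\phi
+\Delta_\omega\phi+\frac{r^2}{c^2}\dal_c\phi\right),\\
\label{Frame}
|r\pa\phi-\vec\omega_cY|\le C|\phi|_1+\frac{|\tau-r|}r|Y| .
\end{gather}
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}
\label{Scaling}
(\tau+r)\pa_r=\widetilde S+\tau\pa_-,\qquad
(\tau+r)\pa_\tau=\widetilde S-r\pa_- .
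\end{equation}
In polar coordinates,
$\pa_+\pa_-\phi+2r^{-1}\pa_r\phi=-r^{-2}\Delta_\omega\phi-c^{-2}\dal_c\phi$.
Substituting for $\pa_r\phi$ from \eqref{Scaling}, we get
$$
\Bigl(\pa_++\frac{2\tau}{r(\tau+r)}\Bigr)\pa_-\phi
=-\frac{2\widetilde S\phi}{r(\tau+r)}-\frac{\Delta_\omega\phi}{r^2}
-\frac{\dal_c\phi}{c^2}.
$$
Since $\pa_+\log\frac{r^2}{\tau+r}=\frac{2\tau}{r(\tau+r)}$, multiplication
by $r^2/(\tau+r)$ gives \eqref{Transport}. Next, \eqref{Scaling} says that
$$
r\pa_\tau\phi=-Y+\frac r{\tau+r}\widetilde S\phi,\qquad
r\pa_r\phi=\frac\tau rY+\frac r{\tau+r}\widetilde S\phi .
$$
Together with $r\nabla_x=\omega\,r\pa_r-\omega\times\Omega$, this gives
\eqref{Frame}.
\end{proof}

The usual estimate for null forms (cf.~\cite{Yok00,SidTu01,Sog03}) is
contained in \eqref{Frame}. Indeed $|Y|\le Cr|\pa\phi|$, and a null form
$Q$ of speed $c_k$ vanishes when both gradients are multiples of
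$\vec\omega_{c_k}$. By bilinearity,
\begin{equation}
\label{NullEst}
r|Q(\phi,\psi)|\le C\bigl(|\phi|_1+w_k|\pa\phi|\bigr)|\pa\psi|
+C|\pa\phi|\bigl(|\psi|_1+w_k|\pa\psi|\bigr).
\end{equation}

\subsection{Decay and asymptotics for linear equations}
We fix $\mu=1/16$; any positive value would do in the next lemma.

\begin{lemma}\label{Key}
Let $1\le j\le N$, $c=c_j$, $0<p\le1$, $q>0$, $m\ge0$ and
$0<t_*\le\infty$. Suppose that $\phi\in C^\infty([0,t_*)\times\R^3)$
satisfies $|\phi|_{m+3}\le K\chi$ at $t=0$, and that
\begin{equation}
\label{Hyp}
\begin{aligned}
r|\dal_c\phi|_{m+2}&\le KT^{-p-q}w^{-1-\mu}&&\text{everywhere},\\
r|\dal_c\phi|_{m+2}&\le KT^{-1-p}w^{-q}&&\text{on }\Lambda_j.
\end{aligned}
\end{equation}

{\rm (i)} We have $|\phi|_{m+2}\le CKT^{-p}w_j^{-q}$ and
$w_0|\pa\phi|_m\le CKw_j^{-p-q}$.

{\rm (ii)} If $t_*=\infty$, there is a continuous function $P$ on
$\R\times\Sp^2$, determined by $\phi$ and $c$, with
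$$
|r\pa\phi-\vec\omega_cP(r-ct,\omega)|\le CKT^{-p}w_j^{-q},\qquad
|P(\sigma,\omega)|\le CK\jb{\sigma}^{-p-q}.
$$

{\rm (iii)} If moreover $p=q=1$, then $P=\pa_\sigma U$ for a function $U$
with
$$
|r\phi-U(r-ct,\omega)|\le CKT^{-1}\log(2+t),\qquad
|U(\sigma,\omega)|\le CK\jb{\sigma}^{-1}.
$$
\end{lemma}

\begin{proof}
We may take $K=1$. We may also take $m=0$, because the general case follows
by applying this one to $Z^\alpha\phi$ for $|\alpha|\le m$.

\emph{Step 1: the bound for $|\phi|_2$.} Let $|\alpha|\le2$, and write
$\psi=Z^\alpha\phi$ as $\psi^0+\psi^1$, where
\begin{equation}
\label{Kirchhoff}
\psi^0(t,x)=\frac1{4\pi c^2t^2}\int_{|y-x|=ct}
\bigl(\psi+t\,\pa_t\psi+(y-x)\cdot\nabla\psi\bigr)(0,y)\,dS(y)
\end{equation}
is the free wave with the same data. It vanishes for $|r-ct|>M$ and is
$O((1+t)^{-1})$, so $|\psi^0|\le CT^{-p}w_j^{-q}$. For $\psi^1$ we use
Duhamel's formula, the first line of \eqref{Hyp}, and the identity
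$\int_{|y-x|=R}h(|y|)\,dS=2\pi Rr^{-1}\int_{|r-R|}^{r+R}\rho h(\rho)\,d\rho$.
They give
$$
|\psi^1(t,x)|\le\frac Cr\int_0^t\int_{|r-c(t-s)|}^{r+c(t-s)}
\bigl(T^{-p-q}w^{-1-\mu}\bigr)(s,\rho)\,d\rho\,ds .
$$
On the domain of integration, $\lambda=\rho+cs$ lies between $|r-ct|$ and
$r+ct$. For fixed $\lambda$ we have $T(s,\rho)\sim1+\lambda$ and
$w_k(s,\rho)=1+|\lambda-(c+c_k)s|$, so that $\int w^{-1-\mu}ds\le C$. Hence
$$
|\psi^1|\le\frac Cr\int_{|r-ct|}^{r+ct}\frac{d\lambda}{(1+\lambda)^{p+q}}
\le\frac{CT^{1-p}}r\int_{|r-ct|}^{r+ct}\frac{d\lambda}{(1+\lambda)^{1+q}} .
$$
The last integral is at most $\min\{q^{-1}w_j^{-q},\,2rw_j^{-1-q}\}$. Since
$r+w_j\sim T$, this is at most $CrT^{-1}w_j^{-q}$, and we conclude that
\begin{equation}
\label{Size}
|\phi|_2\le CT^{-p}w_j^{-q}.
\end{equation}

\emph{Step 2: integration along a ray.} We insert \eqref{Size} and
\eqref{Hyp} into \eqref{Transport}, using the second line of \eqref{Hyp} on
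$\Lambda_j$ and the first line elsewhere. This gives
\begin{equation}
\label{ODE}
|\pa_+Y|\le CT^{-1-p}w_j^{-q}
+C\,\frac rT\,T^{-p-q}\sum_{0\le k\le N,\ k\ne j}w_k^{-1-\mu}.
\end{equation}
Fix $(\sigma,\omega)$, and parametrize the ray $r-ct=\sigma$ by
$r\ge r_0=\max\{\sigma,0\}$. On this ray $\pa_+=d/dr$, the weight
$w_j=1+|\sigma|$ is constant, and $T\sim w_j+r$. For $k\ne j$ the function
$r-c_kt$ has the nonzero slope $1-c_k/c$, so $\int w_k^{-1-\mu}dr\le C$.

Put $\theta(r)=r/(w_j+r)$, which is increasing and comparable to $r/T$. At
the initial point of the ray we have
$$
|Y|\le C\theta(r_0)w_j^{-p-q}.
$$
Indeed, $Y=0$ there unless $0<\sigma\le M$, and in that case
$|Y|\le C\sigma$. Because $p\le1$, we also have
$$
\int_0^r(w_j+\rho)^{-1-p}\,d\rho
=\frac{1-(1-\theta(r))^p}{p\,w_j^p}\le\frac{\theta(r)}{p\,w_j^p}.
$$
Integrating \eqref{ODE} from $r_0$ to $r$, we therefore obtain the first of
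the inequalities
\begin{equation}
\label{YBound}
|Y|\le C\,\frac rT\,w_j^{-p-q},\qquad
|r\pa\phi-\vec\omega_cY|\le CT^{-p}w_j^{-q}.
\end{equation}
The second follows from the first, \eqref{Frame} and \eqref{Size}, as
$|\tau-r|\le w_j\le CT$. Now \eqref{Size} and \eqref{YBound} show that
$(1+r)|\pa\phi|\le Cw_j^{-p-q}$, which completes (i).

If $t_*=\infty$, we integrate \eqref{ODE} from $r$ to $\infty$. We find
that $Y$ has a limit $P(\sigma,\omega)$ along the ray, and that
$$
|Y-P|\le CT^{-p}w_j^{-q}+CT^{-p-q}\le CT^{-p}w_j^{-q}.
$$
The convergence is locally uniform in $(\sigma,\omega)$, so $P$ is
continuous. Both estimates in (ii) now follow from \eqref{YBound}.

\emph{Step 3: the case $p=q=1$.} As in \cite{Kat13}, put
$U(\sigma,\omega)=-\int_\sigma^\infty P(\lambda,\omega)\,d\lambda$. Fix $t$
and $\omega$. By \eqref{Size} and (ii), the function
$r\phi-U(r-ct,\omega)$ tends to zero as $r\to\infty$, and its
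$r$-derivative is $O(T^{-1}w_j^{-1})$. Thus
$$
|r\phi-U(r-ct,\omega)|
\le C\int_r^\infty\frac{d\rho}{(1+t+\rho)(1+|\rho-ct|)}
\le\frac{C\log(2+t)}T,
$$
as one sees by treating $\rho\le2ct$ and $\rho\ge2ct$ separately. Finally,
$r|\phi|\le Cw_j^{-1}$ by \eqref{Size}, and letting $t\to\infty$ along a
ray gives $|U|\le C\jb{\sigma}^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{Main} and Corollary~\ref{Scatter}}
\label{SecMain}
For a function $u=(u_k)$ on $[0,t_*)\times\R^3$ we define
$$
[u]_{\kappa,m}=\max_{1\le k\le N}\ \sup_{[0,t_*)\times\R^3}
w_0w_k^\kappa|\pa u_k|_m .
$$
The next lemma turns a bound for this norm into bounds of the form
\eqref{Hyp} for $F_j=F_j(\pa u,\pa^2u)$.

\begin{lemma}\label{Source}
Let $0<\nu\le1$, $\nu<\kappa$ and $1+\nu\le2\kappa$. If $u$ is smooth on
$[0,t_*)\times\R^3$ and vanishes for $r\ge c_Nt+M$, then
\begin{align}
\label{S1}
r|F_j|_m&\le C[u]_{\kappa,m+2}^2\,T^{-1}w^{-2\kappa}&&\text{everywhere},\\
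\label{S2}
r|F_j|_m&\le C[u]_{\kappa,m+2}^2\,T^{-1-\nu}w^{-\kappa}&&\text{on }\Lambda_j.
\end{align}
Under the assumption of Theorem~$\ref{Main}$~$(2)$, \eqref{S2} holds
everywhere.
\end{lemma}

\begin{proof}
By homogeneity we may take $[u]_{\kappa,m+2}=1$. We use
$|F_j^{kl}|_m\le C|\pa u_k|_{m+1}|\pa u_l|_{m+1}$ and \eqref{Weights}. On
$\Lambda_0$ they give $r|F_j|_m\le Cw^{-1}T^{-2\kappa}$. This implies both
\eqref{S1} and \eqref{S2} there, since $w\le CT$, $2\kappa\ge1+\nu$ and
$\nu<\kappa$.

On $\Lambda_k$ with $k\ge1$ we have
\begin{equation}
\label{Zone}
|\pa u_k|_{m+1}\le CT^{-1}w^{-\kappa},\qquad
|\pa u_l|_{m+1}\le CT^{-1-\kappa}\quad(l\ne k).
\end{equation}
This gives \eqref{S1}. It also gives the bound \eqref{S2} on $\Lambda_k$
for every part of $F_j$ other than $F_j^{kk}$. It remains to prove that
bound on $\Lambda_k$ for $F_j^{kk}$, when this term has the null structure.

At every point, \eqref{Weights} yields
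$$
|\pa u_k|_{m+2}\le w_0^{-1}w_k^{-\kappa}\le CT^{-\nu}w^{-1-(\kappa-\nu)}.
$$
Integrating in $r$ from infinity, we get $|u_k|_{m+2}\le CT^{-\nu}$. On
$\Lambda_k$ we also have $w_k|\pa u_k|_{m+1}\le CT^{-\nu}$ by
\eqref{Zone}. If $Q$ is a null form, then
$ZQ(\phi,\psi)-Q(Z\phi,\psi)-Q(\phi,Z\psi)$ is a combination of null forms
of the same speed in $(\phi,\psi)$. So for $|\alpha|\le m$, the function
$Z^\alpha F_j^{kk}$ is a combination of terms $Q(Z^\beta u_k,Z^\gamma u_k)$
with $|\beta|,|\gamma|\le m+1$. Now \eqref{NullEst} and \eqref{Zone} give
$r|F_j^{kk}|_m\le CT^{-\nu}\cdot T^{-1}w^{-\kappa}$ on $\Lambda_k$.
\end{proof}

We need one a priori bound. Bounds of this kind are known from
\cite{Yok00,KubYok01}. In Section~\ref{SecGlobal} we derive it from
Lemmas~\ref{Key} and \ref{Source}.

\begin{lemma}\label{Global}
For small $\ve$, the problem \eqref{System}--\eqref{Data} has a global
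smooth solution. It vanishes for $r\ge c_Nt+M$, and $[u]_{1,13}\le C\ve$
with $t_*=\infty$.
\end{lemma}

We write $u_j=\ve u_j^0+u_j^1$, where $u_j^0$ is the free wave of speed
$c_j$ with data $(f_j,g_j)$. Then $\dal_{c_j}u_j^1=F_j$. As $F_j$ is
quadratic and does not contain $\pa_t^2u$, the equations determine all
derivatives at $t=0$ successively, and show that for every $m$
\begin{equation}
\label{Initial}
|u_j^0|_m\le C\chi,\qquad|u_j|_m\le C\ve\chi,\qquad
|u_j^1|_m\le C\ve^2\chi\qquad\text{at }t=0 .
\end{equation}
This supplies the assumption on the data in each application of
Lemma~\ref{Key} below.

\begin{proof}[Proof of Theorem~$\ref{Main}$]
Lemma~\ref{Key} applies to $u_j^0$ with $p=q=1$ and $K=C$. Let $U_j^0$ and
$P_j^0=\pa_\sigma U_j^0$ be the resulting profiles. To identify them, take
$x=(c_jt+\sigma)\omega$ in Kirchhoff's formula \eqref{Kirchhoff} and let
$t\to\infty$. On bounded sets the sphere $|y-x|=c_jt$ converges in $C^1$ to
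the plane $y\cdot\omega=\sigma$, and $(y-x)/(c_jt)\to-\omega$. Hence
\begin{align*}
U_j^0(\sigma,\omega)=\lim_{t\to\infty}ru_j^0
&=\frac1{4\pi}\int_{y\cdot\omega=\sigma}
\bigl(c_j^{-1}g_j-\omega\cdot\nabla f_j\bigr)\,dS\\
&={\mathcal F}_0[f_j,c_j^{-1}g_j](\sigma,\omega).
\end{align*}

(1) By Lemma~\ref{Global}, and Lemma~\ref{Source} with
$(\kappa,\nu)=(1,1-\delta)$,
$$
r|F_j|_2\le C\ve^2T^{-1}w^{-2}\ \text{ everywhere},\qquad
r|F_j|_2\le C\ve^2T^{-2+\delta}w^{-1}\ \text{ on }\Lambda_j .
$$
So Lemma~\ref{Key} applies to $u_j^1$ with $(p,q)=(1-\delta,\delta)$ and
$K=C\ve^2$. If $P_j^1$ is the profile given by (ii), then
$P_j=P_j^0+\ve^{-1}P_j^1$ satisfies \eqref{M1} and \eqref{M2}.

(2) In this case \eqref{S2} holds everywhere. With $(\kappa,\nu)=(1,3/4)$
it reads $r|F_j|_6\le C\ve^2T^{-7/4}w^{-1}$. Lemma~\ref{Key}~(i), applied
to each $u_j$ with $p=q=3/4$, then gives $[u]_{3/2,4}\le C\ve$. Using
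\eqref{S2} again, now with $(\kappa,\nu)=(3/2,1)$, we get
$$
r|F_j|_2\le C\ve^2T^{-2}w^{-3/2}.
$$
So Lemma~\ref{Key} applies to $u_j^1$ with $p=q=1$ and $K=C\ve^2$. If
$U_j^1$ is the profile given by (iii), then $U_j=U_j^0+\ve^{-1}U_j^1$
satisfies \eqref{M3}--\eqref{M5}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{Scatter}$]
The radiation field in \eqref{M2} has compact support, so
$P_j\in L^2(\R\times\Sp^2)$. By \eqref{M1} with $\delta=1/4$,
$$
\|\pa u_j(t)-\ve\vec\omega_{c_j}P_j^\sharp(t)\|_{L^2}^2
\le C\ve^2\int_0^\infty(1+t+r)^{-3/2}\,dr\to0
$$
as $t\to\infty$. Thus (b) of Theorem~\ref{Criterion} holds with $c=c_j$.
\end{proof}

\section{Proof of Lemma~\ref{Global}}\label{SecGlobal}
We use a continuity argument of the customary form (compare
\cite[Section~4]{KatKub08}). It relies on three standard facts, none of
which involves the null condition; see \cite[Chapter~VI]{Hor97} and, for
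systems, \cite{Sog03}.
\begin{itemize}
\item \emph{Local existence.} For small $\ve$ there is a unique local
smooth solution, and it can be continued as long as $\pa u$ stays small and
$\pa^2u$ stays bounded. It vanishes for $r\ge c_Nt+M$, by the energy
estimate on backward cones and the local bound $|F|\le C|\pa u|$.
\item \emph{Energy inequality.} Suppose that $v$ has compact support in $x$
and solves
$\dal_{c_j}v_j-\sum\gamma_{jl}^{bb'}\pa_b\pa_{b'}v_l=G_j$, with small
coefficients $\gamma_{jl}^{bb'}=\gamma_{lj}^{bb'}=\gamma_{jl}^{b'b}$. Then
there is a function $E(t)\sim\|\pa v(t)\|_{L^2}$ with
$E'\le C\|\pa\gamma\|_{L^\infty}E+C\|G\|_{L^2}$.
\item \emph{Sobolev inequality.} For $h\in C_0^\infty(\R^3)$ we have
$$
(1+r)|h(x)|\le C\sum_{|\alpha|+|\beta|\le2}
\|\Omega^\alpha\nabla_x^\beta h\|_{L^2}.
$$
\end{itemize}
Within the lifespan, $[u]_{1,13}$ depends continuously on $t_*$, and by
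\eqref{Initial} its limit as $t_*\to0$ is $O(\ve)$. It therefore suffices
to show that, for small $\ve$, the bound $[u]_{1,13}\le\sqrt\ve$ implies
$[u]_{1,13}\le C\ve$.

Assume the former. By \eqref{Weights},
\begin{equation}
\label{Low}
|\pa u|_{13}\le C\sqrt\ve\,T^{-1}w^{-1}.
\end{equation}
We apply the energy inequality to $v=Z^\alpha u$ for $|\alpha|\le26$, with
$\gamma_{jl}^{bb'}=\sum_{k,a}A_{jkl}^{abb'}\pa_au_k$. The symmetry is
guaranteed by \eqref{Sym}, and Leibniz' rule gives
$|G|\le C|\pa u|_{13}|\pa u|_{26}$. By \eqref{Low} and Gronwall's lemma,
the $L^2$ norm of $|\pa u|_{26}$ is at most $C\ve(1+t)^{C\sqrt\ve}$. For
small $\ve$, the Sobolev inequality then gives
$w_0|\pa u|_{24}\le C\ve(1+t)^\mu$. Since $T\le C(1+t)$ on the support of
$u$ and $2\mu=1/8$, it follows that
$$
r|F_j|_{23}\le Cr|\pa u|_{24}|\pa u|_{13}
\le C\ve(1+t)^{1/8}\,T^{-1-\mu}w^{-1}.
$$
On any interval $[0,t_1)$ with $t_1\le t_*$, this implies \eqref{Hyp} with
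$(p,q)=(\mu,1-\mu)$ and $K=C\ve(1+t_1)^{1/8}$. By Lemma~\ref{Key}~(i),
$$
[u]_{1,21}\le C\ve(1+t_1)^{1/8}\quad\text{on }[0,t_1).
$$

We now remove the growth. Apply Lemma~\ref{Source} on $[0,t_1)$ with
$(\kappa,\nu)=(1,3/4)$, and let $t_1$ decrease to $t$. As
$(1+t)^{1/4}\le T^{1/4}$, we get
$$
r|F_j|_{19}\le C\ve^2T^{-3/4}w^{-2}\ \text{ everywhere},\quad
r|F_j|_{19}\le C\ve^2T^{-3/2}w^{-1}\ \text{ on }\Lambda_j .
$$
Lemma~\ref{Key}~(i) with $(p,q)=(1/2,1/4)$ yields $[u]_{3/4,17}\le C\ve$ on
$[0,t_*)$. Then Lemma~\ref{Source} with $(\kappa,\nu)=(3/4,1/2)$ gives
$$
r|F_j|_{15}\le C\ve^2T^{-1}w^{-3/2}\ \text{ everywhere},\quad
r|F_j|_{15}\le C\ve^2T^{-3/2}w^{-3/4}\ \text{ on }\Lambda_j ,
$$
and Lemma~\ref{Key}~(i) with $p=q=1/2$ yields $[u]_{1,13}\le C\ve$, as
required. \qed

\begin{thebibliography}{99}

\bibitem{Chr86} D.~Christodoulou, \emph{Global solutions of nonlinear
hyperbolic equations for small initial data}, Comm. Pure Appl. Math.
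\textbf{39} (1986), 267--282.

\bibitem{CotLau21} R.~C\^ote and C.~Laurent, \emph{Concentration close to
the cone for linear waves}, arXiv:2109.08434.

\bibitem{Hor90} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Hor97} L.~H\"ormander, \emph{Lectures on Nonlinear Hyperbolic
Differential Equations}, Springer, 1997.

\bibitem{Joh79} F.~John, \emph{Blow-up of solutions of nonlinear wave
equations in three space dimensions}, Manuscripta Math. \textbf{28} (1979),
235--268.

\bibitem{Kat05} S.~Katayama, \emph{Global existence for systems of wave
equations with nonresonant nonlinearities and null forms}, J. Differential
Equations \textbf{209} (2005), 140--171.

\bibitem{Kat12} S.~Katayama, \emph{Asymptotic pointwise behavior for
systems of semilinear wave equations in three space dimensions},
arXiv:1101.3657.

\bibitem{Kat13} S.~Katayama, \emph{Asymptotic behavior for systems of
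nonlinear wave equations with multiple propagation speeds in three space
dimensions}, arXiv:1205.5944.

\bibitem{KatKub08} S.~Katayama and H.~Kubo, \emph{Decay estimates of a
tangential derivative to the light cone for the wave equation and their
application}, SIAM J. Math. Anal. \textbf{39} (2008), 1851--1862.

\bibitem{KatYok06} S.~Katayama and K.~Yokoyama, \emph{Global small
amplitude solutions to systems of nonlinear wave equations with multiple
speeds}, Osaka J. Math. \textbf{43} (2006), 283--326.

\bibitem{Kla86} S.~Klainerman, \emph{The null condition and global
existence to nonlinear wave equations}, Lectures in Appl. Math. \textbf{23},
Amer. Math. Soc., 1986, 293--326.

\bibitem{KlaSid96} S.~Klainerman and T.~C.~Sideris, \emph{On almost global
existence for nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math.
\textbf{49} (1996), 307--321.

\bibitem{KlaWan25} S.~Klainerman and X.~Wang, \emph{Decay estimates of wave
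equations in un-isotropic media}, arXiv:2508.12049.

\bibitem{KubYok01} K.~Kubota and K.~Yokoyama, \emph{Global existence of
classical solutions to systems of nonlinear wave equations with different
speeds of propagation}, Japan. J. Math. \textbf{27} (2001), 113--202.

\bibitem{Lin90} H.~Lindblad, \emph{On the lifespan of solutions of
nonlinear wave equations with small initial data}, Comm. Pure Appl. Math.
\textbf{43} (1990), 445--472.

\bibitem{MTT12} J.~Metcalfe, D.~Tataru and M.~Tohaneanu, \emph{Price's law
on nonstationary space-times}, Adv. Math. \textbf{230} (2012), 995--1028.

\bibitem{SidTu01} T.~C.~Sideris and S.-Y.~Tu, \emph{Global existence for
systems of nonlinear wave equations in 3D with multiple speeds}, SIAM J.
Math. Anal. \textbf{33} (2001), 477--488.

\bibitem{Sog03} C.~D.~Sogge, \emph{Global existence for nonlinear wave
equations with multiple speeds}, arXiv:math/0202031.

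\bibitem{Yok00} K.~Yokoyama, \emph{Global existence of classical solutions
to systems of wave equations with critical nonlinearity in three space
dimensions}, J. Math. Soc. Japan \textbf{52} (2000), 609--632.

\end{thebibliography}

\end{document}
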